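\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,mathrsfs}
\newtheorem*{lemma}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title[Zhelobenko Invariants and a Resolvent]{Zhelobenko Invariants, a Resolvent in the Langlands Dual and the analogue Kostant Clifford Algebra Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}

\medskip

Let $\mathfrak g$ be a simple Lie algebra, $\rho$ the half sum of its positive roots and $e^\vee$ the standard principal nilpotent element of its Langlands dual. Joseph proved that a Zhelobenko invariant of degree $m$ for the adjoint module, evaluated at any multiple of $\rho$, is annihilated by $(\ad e^\vee)^{m+1}$. This is the analogue Kostant conjecture.

We give a short proof which is the same in all types. One applies the inverse of $1+\ad(\lambda+e^\vee)$ to the invariant. The poles of the result can only come from positive coroots, and yet they are permuted by the Weyl group. So there are none, and the theorem follows by counting degrees.

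\section{Introduction}

All vector spaces are over an algebraically closed field $k$ of characteristic zero.

\subsection{}\label{1.1}

Fix a simple Lie algebra $\mathfrak g$, a Cartan subalgebra $\mathfrak h$, a set $\Delta^+$ of positive roots and the simple roots $\alpha_i$, $i\in I$. Write $\gamma^\vee\in\mathfrak h$ for the coroot of a root $\gamma$, and let $e_i,\ h_i=\alpha_i^\vee,\ f_i$ be Chevalley generators of $\mathfrak g$. The fundamental weights are denoted by $\varpi_i$, their sum by $\rho$, and the simple reflections in the Weyl group $W$ by $s_i$. We regard $S(\mathfrak h)$ as the algebra of polynomial functions on $\mathfrak h^*$. Thus $W$ acts on it both in the usual way and through $w.\lambda=w(\lambda+\rho)-\rho$.

The Langlands dual $\mathfrak g^\vee$ has $\mathfrak h^*$ as a Cartan subalgebra and the $\gamma^\vee$ as its roots. Its Chevalley generators $x_i,y_i$ satisfy
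$$[\lambda,x_i]=h_i(\lambda)x_i,\quad [\lambda,y_i]=-h_i(\lambda)y_i,\quad [x_i,y_j]=\delta_{ij}\alpha_i,\qquad \lambda\in\mathfrak h^*.\eqno{(1)}$$
Let $e^\vee$ be the nilpositive element of a principal s-triple of $\mathfrak g^\vee$ with semisimple element $2\rho$. After rescaling the generators we have $e^\vee=\sum_{i\in I}x_i$. We abbreviate $(\ad e^\vee)^rv$ to $(e^\vee)^rv$.

\subsection{}\label{1.2}

Kostant's Clifford algebra conjecture asserts that two filtrations on $\mathfrak h\cong\mathfrak h^*$ are equal. One comes from the Harish-Chandra map of the Clifford algebra of $\mathfrak g$, and the other from the kernels of the powers of $e^\vee$. Type $A$ was treated by Bazlov \cite{B}, and a version for the symmetric algebra by Rohr \cite{R}.

The decisive step was taken by Joseph \cite{J1}, who used the generalized Harish-Chandra map on $(\mathfrak g\otimes U(\mathfrak g))^{\mathfrak g}$. By a theorem of Khoroshkin, Nazarov and Vinberg \cite{KNV}, the image of this map consists of the invariants of the Zhelobenko operators \cite{Z}. The main result \cite[Thm.~8.5]{J1} states that such an invariant $J$, of degree $m$, satisfies
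$$(e^\vee)^{m+1}J(s\rho)=0,\quad\forall s\in k.$$
The original conjecture was then deduced from this by Alekseev and Moreau \cite{AM}, and also obtained by Joseph \cite{J2} through an adaptation of his argument.

\subsection{}\label{1.3}

The proof in \cite{J1} attaches a polynomial to each positive coroot by applying Bernstein-Gelfand-Gelfand operators to $J$. It establishes a recurrence between these polynomials \cite[Prop.~7.8]{J1}. This needs the structure of an auxiliary monoid, worked out separately in the simply-laced types, in types $B,C$ and in type $F_4$, while $G_2$ is handled by another argument. Then $J$ is corrected by invariants of lower degree, using \cite{KNV} and the theory of exponents, until the symmetric algebra result applies. We know of no proof in the literature which avoids this analysis.

\subsection{}\label{1.4}

Our starting point is that Joseph's recurrence can be written, up to normalization, as a single linear equation $(1+\ad(\lambda+e^\vee))X=Q$ in $\mathfrak g^\vee$, where $Q$ is a translate of $J$. We take this equation as the \textit{definition} of $X$. All that has to be shown is that the rational function $X$ is a polynomial, and this follows from the way it transforms under a simple reflection.

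The proof occupies Sections 2--4. It uses only the formula for the Zhelobenko operators, the relations $(1)$ and unique factorization in $S(\mathfrak h)$. Section 5, which is not needed for the theorem, recovers the equality of filtrations for both Harish-Chandra maps.

The recurrence, and the observation that its denominators depend only on height along $k\rho$, are due to Joseph \cite[7.8, 8.2]{J1}. Lemma \ref{2.2} is a form of his rank one computation \cite[2.4]{J1}. The conjugacy of $\lambda+e^\vee$ and $s_i\lambda+e^\vee$ used in \ref{3.2} is classical, see Kostant \cite[Sect.~1]{K2}. What we believe to be new is the transformation law of Lemma \ref{3.2} and its use to exclude poles.

\section{The Rank One Identity}

\subsection{}\label{2.1}

Let $K$ be the fraction field of $S(\mathfrak h)$, and $V_0$ the zero weight space of a finite dimensional $\mathfrak g$ module $V$. The Zhelobenko operators act on $V_0\otimes K$ by
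$$\xi_i(v\otimes q)=\sum_{n\geq0}e_i^nf_i^n(s_iv)\otimes\frac{s_i.q}{n!\,h_i(h_i-1)\cdots(h_i-n+1)},$$
see \cite[Sect.~2]{KNV}. Take $V$ to be the adjoint module and identify $V_0=\mathfrak h$ with $\mathfrak h^*$ by the Killing form. Only the terms $n=0,1$ survive, and they give
$$\xi_i(v\otimes q)=v\otimes s_i.q\ \text{ if }h_i(v)=0,\qquad \xi_i(\alpha_i\otimes q)=-\alpha_i\otimes\frac{h_i+2}{h_i}\,s_i.q.\eqno{(2)}$$

A \textit{Zhelobenko invariant} is an element $J=\sum_{i\in I}\varpi_i\otimes q_i$ of $\mathfrak h^*\otimes S(\mathfrak h)$ fixed by every $\xi_i$. We view it as the polynomial map $\lambda\mapsto\sum_{i\in I}q_i(\lambda)\varpi_i$ from $\mathfrak h^*$ to itself. Until the end of Section 4 we fix such a $J$ and set
$$Q(\lambda):=J(\lambda-\rho).$$

\subsection{}\label{2.2}

\begin{lemma}
For each $i\in I$ there exists $P_i\in S(\mathfrak h)$ such that, with $t=h_i(\lambda)$,
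$$h_i(Q(\lambda))=(1+t)P_i(\lambda),\qquad Q(s_i\lambda)=Q(\lambda)-tP_i(\lambda)\alpha_i.\eqno{(3)}$$
\end{lemma}

\begin{proof}
Write $Q=Q'+u\alpha_i$, where $2u=h_i(Q)$ and $h_i(Q')=0$. We have $s_i.(\lambda-\rho)=s_i\lambda-\rho$ and $h_i(\lambda-\rho)=t-1$. So by $(2)$, the equation $\xi_iJ=J$ is equivalent to
$$Q'(s_i\lambda)=Q'(\lambda),\qquad (1+t)u(s_i\lambda)=(1-t)u(\lambda).\eqno{(4)}$$
Hence $1+h_i$ divides $u$. Writing $2u=(1+h_i)P_i$ we get $2u(s_i\lambda)=(1-t)P_i(\lambda)$, and so $u(s_i\lambda)-u(\lambda)=-tP_i(\lambda)$.
\end{proof}

\section{The Resolvent}

\subsection{}\label{3.1}

For $\lambda\in\mathfrak h^*$ define an endomorphism of $\mathfrak g^\vee$ by
$$T(\lambda):=1+\ad(\lambda+e^\vee).$$
It is triangular in a weight basis ordered by height. Its diagonal entries are $1$ on $\mathfrak h^*$ and $1+\gamma^\vee(\lambda)$ on the root space of $\gamma^\vee$. It is therefore invertible for generic $\lambda$, and
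$$X(\lambda):=T(\lambda)^{-1}Q(\lambda)$$
is a rational map from $\mathfrak h^*$ to $\mathfrak g^\vee$.

The Borel subalgebra $\mathfrak b^\vee$ generated by $\mathfrak h^*$ and the $x_i$ contains $Q(\lambda)$ and is stable under $T(\lambda)$. The determinant of $T$ on $\mathfrak b^\vee$ is
$$D:=\prod_{\gamma\in\Delta^+}(1+\gamma^\vee).$$
Thus $X$ takes its values in $\mathfrak b^\vee$, and $DX$ is polynomial by Cramer's rule.

\subsection{}\label{3.2}

\begin{lemma}
For each $i\in I$, with $t=h_i(\lambda)$, one has
$$X(s_i\lambda)=\exp(t\ad y_i)X(\lambda)-tP_i(\lambda)y_i.\eqno{(5)}$$
\end{lemma}

\begin{proof}
Take $\lambda$ generic and let $g$ be the automorphism $\exp(t\ad y_i)$ of $\mathfrak g^\vee$. By $(1)$,
$$g\mu=\mu+t\,h_i(\mu)y_i\quad(\mu\in\mathfrak h^*),\qquad ge^\vee=e^\vee-t\alpha_i-t^2y_i.$$
Hence $g(\lambda+e^\vee)=s_i\lambda+e^\vee$, and so $T(s_i\lambda)g=gT(\lambda)$. This and the first identity in $(3)$ give
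$$T(s_i\lambda)\,gX(\lambda)=gQ(\lambda)=Q(\lambda)+t(1+t)P_i(\lambda)y_i.$$
By $(1)$ we also have
$$T(s_i\lambda)\,y_i=(1+t)y_i+\alpha_i.$$
So $T(s_i\lambda)$ sends the right hand side of $(5)$ to $Q(\lambda)-tP_i(\lambda)\alpha_i$. By the second identity in $(3)$ this equals $Q(s_i\lambda)$, as required.
\end{proof}

\subsection{}\label{3.3}

\begin{prop}
The map $X$ is polynomial.
\end{prop}

\begin{proof}
Suppose $d\in S(\mathfrak h)$ is such that $dX$ is polynomial. Since $\ad y_i$ is nilpotent, $(5)$ shows that $d(\lambda)X(s_i\lambda)$ is polynomial in $\lambda$. Replacing $\lambda$ by $s_i\lambda$, we see that $(s_id)X$ is polynomial. Thus the set of such $d$ is $W$ stable.

This set contains $D$. It therefore contains the image $\prod_{\gamma\in\Delta^+}(1-\gamma^\vee)$ of $D$ under the longest element of $W$. These two products have no common factor, so the coordinates of $X$ have no denominator.
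\end{proof}

\section{Proof of the Analogue Kostant Conjecture}

\subsection{}\label{4.1}

Write $\mathfrak b^\vee=\bigoplus_{r\geq0}\mathfrak b^\vee_r$, where $\mathfrak b^\vee_r$ is the eigenspace of $\ad\rho$ with eigenvalue $r$. Thus $\mathfrak b^\vee_0=\mathfrak h^*$, and for $r>0$ the space $\mathfrak b^\vee_r$ is spanned by the root vectors of height $r$. Let $X_r$ be the component of $X$ in $\mathfrak b^\vee_r$. The equation $TX=Q$ reads
$$X_0=Q,\qquad (1+\ad\lambda)X_r(\lambda)=-[e^\vee,X_{r-1}(\lambda)]\quad(r\geq1).\eqno{(6)}$$
By Proposition \ref{3.3} these are identities between polynomials.

Suppose $\deg J\leq m$. For $r\geq1$, the operator $1+\ad\lambda$ multiplies each root coordinate of $X_r$ by some $1+\gamma^\vee(\lambda)$, which has degree exactly one. By induction $\deg X_r\leq m-r$. In particular
$$X_m\text{ is constant},\qquad X_{m+1}=0.\eqno{(7)}$$

Now put $\lambda=s\rho$ in $(6)$. Then $1+\ad\lambda$ acts on $\mathfrak b^\vee_r$ as the scalar $1+rs$, and we obtain
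$$(e^\vee)^rQ(s\rho)=(-1)^rc_r(s)X_r(s\rho),\quad\text{where }c_r(s):=\prod_{j=1}^r(1+js).\eqno{(8)}$$

\subsection{}\label{4.2}

Take $r=m+1$ in $(8)$, apply $(7)$ and recall that $J(s\rho)=Q((s+1)\rho)$. This proves Joseph's theorem.

\begin{thm}
Let $\mathfrak g$ be any simple Lie algebra and $J=\sum_{i\in I}\varpi_i\otimes q_i$ a Zhelobenko invariant with $\deg q_i\leq m$ for all $i\in I$. Then
$$(e^\vee)^{m+1}\Big(\sum_{i\in I}q_i(s\rho)\varpi_i\Big)=0,\quad\forall s\in k.$$
\end{thm}

\textbf{Remark}. The simplest non-zero invariant has $Q(\lambda)=\lambda+\rho$ and all $P_i=1$. Then $X(\lambda)=\lambda+\rho+e^\vee$, and $(5)$--$(8)$ can be checked directly with $m=1$.

\section{Equality of the Filtrations}

The conjecture is also stated as an equality of filtrations, for either the generalized or the usual Harish-Chandra map \cite{AM,J2}. We show that both statements follow from $(8)$.

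\subsection{}\label{5.1}

Let $\mathscr F^mU(\mathfrak g)$ be the canonical filtration and $\varphi:U(\mathfrak g)\rightarrow S(\mathfrak h)$ the usual Harish-Chandra map. Through the Killing form, an element $a$ of $(\mathfrak g\otimes\mathscr F^mU(\mathfrak g))^{\mathfrak g}$ is a $\mathfrak g$ module map from $\mathfrak g$ to $\mathscr F^mU(\mathfrak g)$. Its image $\Phi_a:=(\Id\otimes\varphi)(a)$ is a polynomial map $\mathfrak h^*\rightarrow\mathfrak h^*$ of degree at most $m$. For $h\in\mathfrak h$, the element $a(h)$ acts on a highest weight vector of weight $\mu$ by the scalar $h(\Phi_a(\mu))$.

The following is a reformulation of the rank one relations in \cite[3.3]{J2}.

\begin{lemma}
The map $J(\lambda):=\Phi_a(-\lambda-2\rho)$ is a Zhelobenko invariant.
\end{lemma}

\begin{proof}
We must verify $(4)$ for $Q(\lambda)=\Phi_a(-\lambda-\rho)$. By Zariski density we may assume that $t=h_i(\lambda)$ is a negative integer. Let $v$ be the highest weight vector generating the Verma module of highest weight $-\lambda-\rho$. Then $v':=f_i^{-t}v$ is a non-zero highest weight vector of weight $-s_i\lambda-\rho$. So $a(h)$ acts on $v$ by $h(Q(\lambda))$ and on $v'$ by $h(Q(s_i\lambda))$.

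If $\alpha_i(h)=0$, then $a(h)$ commutes with $f_i$ and these two scalars agree. This is the first relation in $(4)$.

By weight considerations $a(f_i)v=bf_iv$ for some $b\in k$. Since $a(f_i)$ commutes with $f_i$, also $a(f_i)v'=bf_iv'$. Now $a(h_i)=[e_i,a(f_i)]$ and $e_i$ kills $v$ and $v'$, so $a(h_i)$ acts on both vectors as $bh_i$. Hence $2u(\lambda)=-b(1+t)$ and $2u(s_i\lambda)=-b(1-t)$, which gives the second relation.
\end{proof}

\subsection{}\label{5.2}

Set $\mathscr F^m(\mathfrak h^*):=\{\mu\in\mathfrak h^*\mid(e^\vee)^{m+1}\mu=0\}$. We use three classical facts.

First, by Chevalley, $S(\mathfrak g)^{\mathfrak g}$ has homogeneous generators $z_j$, $j\in I$, whose restrictions $\bar z_j$ freely generate $S(\mathfrak h)^W$. Their degrees are $m_j+1$, where the $m_j$ are the exponents.

Second, the Jacobian of the $\bar z_j$ is a non-zero multiple of the product of the positive coroots \cite[3.13]{H}. So their gradients at $\rho$ form a basis of $\mathfrak h^*$.

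Third, under the principal s-triple, $\mathfrak g^\vee$ is a direct sum of simple modules of dimensions $2m_j+1$, $j\in I$ \cite{K1}. So $\dim\mathscr F^m(\mathfrak h^*)$ is the number of $j$ with $m_j\leq m$.

\begin{cor}
Fix $m\geq1$ and $s\in k$, and let $n$ be the largest exponent not exceeding $m$.

\smallskip

(i) The values $J(s\rho)$ of the Zhelobenko invariants of degree at most $m$ form a subspace of $\mathscr F^m(\mathfrak h^*)$. It is all of $\mathscr F^m(\mathfrak h^*)$ if and only if $c_n(s+1)\neq0$.

\smallskip

(ii) The values $\Phi_a(s\rho)$, for $a\in(\mathfrak g\otimes\mathscr F^mU(\mathfrak g))^{\mathfrak g}$, form a subspace of $\mathscr F^m(\mathfrak h^*)$. It is all of $\mathscr F^m(\mathfrak h^*)$ if and only if $c_n(-s-1)\neq0$.
\end{cor}

\begin{proof}
In (i) the values are $Q(\tau\rho)$ with $\tau=s+1$. In (ii), by Lemma \ref{5.1}, they are $Q(\tau\rho)$ with $\tau=-s-1$ and $Q(\lambda)=\Phi_a(-\lambda-\rho)$. Both inclusions thus follow from Theorem \ref{4.2}. If $c_n(\tau)=0$, then $(8)$ places all these values in $\mathscr F^{n-1}(\mathfrak h^*)$, which is strictly smaller than $\mathscr F^m(\mathfrak h^*)$.

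For the converse, let $a_j$ send $x\in\mathfrak g$ to the symmetrization of the derivative of $z_j$ in the direction $x$. Then $a_j\in(\mathfrak g\otimes\mathscr F^{m_j}U(\mathfrak g))^{\mathfrak g}$, and the component of $\Phi_{a_j}$ of degree $m_j$ is the gradient of $\bar z_j$. Put $Q_j(\lambda)=\Phi_{a_j}(-\lambda-\rho)$. Viewing $\tau$ as a variable, let $\mu_j$ be the coefficient of $\tau^{m_j}$ in $Q_j(\tau\rho)$. Up to sign it is the gradient of $\bar z_j$ at $\rho$, so the $\mu_j$ are linearly independent. Theorem \ref{4.2} gives $\mu_j\in\mathscr F^{m_j}(\mathfrak h^*)$. By dimension, the $\mu_j$ with $m_j\leq r$ form a basis of $\mathscr F^r(\mathfrak h^*)$, for every $r$.

By $(7)$ and $(8)$, the vector $(e^\vee)^{m_j}Q_j(\tau\rho)$ is $c_{m_j}(\tau)$ times a vector independent of $\tau$. Comparing coefficients of $\tau^{m_j}$ identifies the latter as $(e^\vee)^{m_j}\mu_j/m_j!$. Hence
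$$Q_j(\tau\rho)\equiv\frac{c_{m_j}(\tau)}{m_j!}\,\mu_j\mod\mathscr F^{m_j-1}(\mathfrak h^*).$$
If $c_n(\tau)\neq0$, then $c_{m_j}(\tau)\neq0$ whenever $m_j\leq m$. By triangularity the corresponding $Q_j(\tau\rho)$ then form a basis of $\mathscr F^m(\mathfrak h^*)$. This proves both (i) and (ii).
\end{proof}

\textbf{Remark 1}. The generalized Harish-Chandra map sends $(\mathfrak g\otimes\mathscr F^mU(\mathfrak g))^{\mathfrak g}$ onto the space of Zhelobenko invariants of degree at most $m$ \cite[Thm.~1 and Sect.~6]{KNV}. So (i) is the equality of filtrations in the analogue Kostant conjecture, while (ii) is the main result of \cite{J2}. The exceptional values of $s$, described in \cite[4.1]{J2} as zeros of determinants, appear here as $-1-1/j$ and $-1+1/j$ respectively, for $1\leq j\leq n$.

\smallskip

\textbf{Remark 2}. The value $s=1$ is never exceptional. The passage from this case to Kostant's statement for the Clifford algebra is made in \cite{AM}, and we add nothing to that step.

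\begin{thebibliography}{KNV}

\bibitem[AM]{AM} A. Alekseev and A. Moreau, On the Kostant conjecture for Clifford algebras, arXiv:1111.2141.

\bibitem[B]{B} Y. Bazlov, Exterior powers of the adjoint representation of a simple Lie algebra, Ph.D. thesis, Weizmann Institute of Science.

\bibitem[H]{H} J. E. Humphreys, Reflection groups and Coxeter groups, Cambridge University Press, 1990.

\bibitem[J1]{J1} A. Joseph, Zhelobenko invariants, Bernstein-Gelfand-Gelfand operators and the analogue Kostant Clifford algebra conjecture, arXiv:1109.5854. (Numbering refers to the version of September 2011.)

\bibitem[J2]{J2} A. Joseph, Analogue Zhelobenko invariants and the Kostant Clifford algebra conjecture, arXiv:1111.3508.

\bibitem[KNV]{KNV} S. Khoroshkin, M. Nazarov and E. Vinberg, A generalized Harish-Chandra isomorphism, Adv. Math. 226 (2011), 1168--1180.

\bibitem[K1]{K1} B. Kostant, The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group, Amer. J. Math. 81 (1959), 973--1032.

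\bibitem[K2]{K2} B. Kostant, On Whittaker vectors and representation theory, Invent. Math. 48 (1978), 101--184.

\bibitem[R]{R} R. P. Rohr, Principal basis in Cartan subalgebra, J. Lie Theory 20 (2010), 673--687.

\bibitem[Z]{Z} D. P. Zhelobenko, Extremal cocycles on Weyl groups, Funct. Anal. Appl. 21 (1987), 183--192.

\end{thebibliography}

\end{document}
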